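# Strict bounds on the critical points of Voronoi percolation on homogeneous manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Poisson–Voronoi percolation of arbitrary intensity on a connected homogeneous Riemannian manifold $M$. When $M$ is one-ended and has dimension at least three, we prove that the percolation and uniqueness thresholds satisfy $p_c+p_u<1$. Consequently $p_c=1$ if $M$ is compact or two-ended, $p_c=1/2$ if $M$ is the Euclidean plane, and $p_c<1/2$ in every other case. This answers two questions of Bühler, Dembin, Radhakrishnan and Severo, and the homogeneous case of a third. Neither unimodularity nor simple connectedness is assumed. The main tool is a bound on void probabilities around pivotal points.

## 1. Introduction

In Voronoi percolation the cells of a Poisson point process are coloured independently, black with probability $p$ and white otherwise. Unbounded black clusters appear at a threshold $p_c$, and above a second threshold $p_u$ there is exactly one. In dimension two, duality gives $p_c+p_u=1$. Here $p_c=1/2$ in the Euclidean plane [BR] and $p_c<1/2$ in the hyperbolic plane [BS].

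For simply connected one-ended manifolds of bounded geometry, Bühler, Dembin, Radhakrishnan and Severo proved that either $p_c=p_u>1/2$ or $p_c+p_u\le1$. They asked the following about homogeneous manifolds [BDRS, Questions 2–4].

- Does superlinear volume growth imply $p_c<1$?
- Does $p_c<1$ imply $p_c\le 1/2$, with strict inequality unless $M=\mathbb R^2$?
- If $M$ is simply connected, one-ended and of dimension $d\ge3$, is $p_c+p_u<1$?

We answer all three affirmatively, at every intensity.

The earlier results known to us concern limiting regimes. The asymptotics of [BBQ] give $p_c(\mathbb R^d)<1/2$ for large $d$. At high intensity both thresholds converge to $p_c(\mathbb R^d)$ on a wide class of manifolds [BDRS]. At low intensity $p_u$ tends to zero on many spaces of higher rank [GR, DGKRW], but not on real hyperbolic spaces [IM]. Analogues of $p_c<1/2$ are known for $\mathbb Z^3$ [CR] and for smooth Gaussian fields [DRRV].

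Our strategy is to remove from $M$ a sparse family of small balls. We show that these obstacles keep black subcritical for some $p>p_c$. When $d\ge 3$ their boundaries are simply connected, and this forces white to have a unique unbounded cluster. The first step is an enhancement argument in the sense of [AG]. An enhancement argument was also suggested in [BDRS], for manifolds containing a Euclidean plane.

The main difficulty is that a pivotal cell might be very large. To control it we adapt the method of Faggionato and Tagliaferri [FT, Sections 4.1 and 9–11], which builds on [Zu, Ro]. There, a shield of occupied boxes confines a cell and its neighbours, so that estimates under the Palm distribution reduce to void probabilities. No independence is needed for this reduction. We apply it to the process seen from a *pivotal* point, for which we prove the required void bound (Proposition 5.2). A shielded pivotal cell is then cut into thin pieces, one of which a small ball can block.

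**Outline of the paper.** Section 2 describes the model, Section 3 states the results, and Section 4 gives examples. Sections 5 and 6 contain the probabilistic and geometric tools. The two main steps are carried out in Sections 7 and 8. The appendix treats the subcritical phase.

## 2. Model

### 2.1. Basic notation

Let $M$ be a connected homogeneous Riemannian manifold of dimension $d$, with distance $\rho$. We write $B(x,r)$ for the closed ball, $V(r)$ for its volume ($V(r)=0$ for $r\le 0$), and $|D|$ for the volume of a set $D$.

We have $M=G/H$, with $G$ a connected Lie group of isometries and $H$ compact. By the Cartan–Malcev–Iwasawa theorem [Ho, Ch. XV], $H$ lies in a connected maximal compact subgroup $K$, and $G/K$ is diffeomorphic to some $\mathbb R^k$. The bundle $M\to G/K$ is trivial, so
$$M\ \text{is diffeomorphic to}\ \mathbb R^k\times \Sigma,\qquad \Sigma=K/H\ \text{compact and connected}.\tag{2.1}$$
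Thus $M$ is compact, two-ended or one-ended according as $k=0$, $k=1$ or $k\ge2$. Except in Corollary 3.2, we assume $k\ge 1$ and $d\ge2$.

For $r,t\ge1$ we have $V(r)\ge cr$, since $M$ contains a geodesic ray. We also have $V(r+t)\le CV(r)V(t)$, by the Bishop–Gromov inequality and a covering by unit balls. Hence
$$\sum_{n\ge1}V(jn)^j\,e^{-c'V(n-j)}<\infty\qquad\text{for all } j\ge1,\ c'>0.\tag{2.2}$$

Let $a$ be one tenth of the minimum of $1$ and the injectivity radius. Fix a maximal $1$-separated set $\mathcal Y\subset M$ and a maximal $a/2$-separated set $\mathcal Z\subset M$. A ball of radius $r$ contains at most $CV(r+1)$ points of either set.

### 2.2. Voronoi percolation

Fix $\lambda>0$. Let $\eta^b$ and $\eta^w$ be independent Poisson processes of intensities $\lambda p$ and $\lambda(1-p)$, and let $\xi=\eta^b\cup\eta^w$. The cell of a nucleus $x\in\xi$ is
$$\mathrm{Vor}(x)=\{y:\rho(y,x)=\rho(y,\xi)\}.$$
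It is closed, and it contains every minimizing geodesic from $x$ to any of its points. Almost surely the cells are locally finite and, by (2.2), bounded.

Let $\mathcal B$ and $\mathcal W$ be the unions of the black cells and of the white cells. Their components are called *clusters* and are path connected. As in [BDRS], if $\mathcal N$ is the number of unbounded black clusters, we set
$$p_c=\sup\{p:\mathbb P(\mathcal N\ge1)=0\},\qquad p_u=\sup\{p:\mathbb P(\mathcal N=1)<1\}.$$

### 2.3. Obstacles

Fix $L,N\ge1$ and $s\in[0,1/2]$. For $z\in\mathcal Z$, let $\alpha_z$ and $\beta_z$ be Bernoulli variables with parameters $1/2$ and $s$, all independent of each other and of the nuclei. We write $\omega=(\eta^b,\eta^w,\alpha,\beta)$ and denote its law by $\mathbb P=\mathbb P_{p,s}$.

**Definition 2.1.** The open ball of radius $a$ about $z\in \mathcal Z$ is an *obstacle* if:

- (O1) $\beta_z=1$;
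- (O2) $\alpha_z=1$, and $\alpha_{z'}=0$ for all other $z'\in\mathcal Z\cap B(z,3a)$;
- (O3) $B(z,L)$ contains a white nucleus, and $B(z,L+1)$ contains at most $N$ black nuclei.

We let $O$ be the union of the obstacles and put $F=\mathcal B\setminus O$.

By (O2), the closures of the obstacles are disjoint embedded discs. By (O3), each closure meets at most $N$ black cells. The closed set $F$ is increasing in $\eta^b$, and decreasing in $\eta^w$ and in $\beta$.

For $o\in M$, let $A_n(o)$ be the event that a path in $F$ joins $B(o,1)$ to $\{y:\rho(o,y)\ge n\}$. It is the projection of a Borel set, and so is measurable for the completed law. We put $\theta_n(p)=\mathbb P_{p,0}(A_n(o))$, which does not depend on $o$.

## 3. Main results

**Theorem 3.1.** *If $M$ is one-ended and $d\ge3$, then $p_c+p_u<1$ for every $\lambda>0$.*

**Corollary 3.2.** *Let $M$ be any connected homogeneous Riemannian manifold and let $\lambda>0$.*

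1. *If $M$ is compact or two-ended, then its volume growth is at most linear and $p_c=1$.*
2. *If $M$ is the Euclidean plane, then $p_c=1/2$.*
3. *In all other cases $0<p_c<1/2$.*

Theorem 3.1 rests on the next three statements. The exponential decay in the first is due to [DRT2] for $\mathbb R^d$ and to [LL] for $\mathbb H^d$.

**Proposition 3.3.** *We have $p_c>0$, and $\theta_n(p)$ decays exponentially in $n$ for each $p<p_c$.*

**Theorem 3.4.** *If $p_c<1$, then there are $p\in(p_c,1)$, parameters $L,N,s$ and constants $c,C>0$ such that*
$$\mathbb P_{p,s}(A_n(o))\le Ce^{-cn}\qquad\text{for all }o\in M,\ n\ge1.\tag{3.1}$$

**Theorem 3.5.** *Let $M$ be one-ended with $d\ge3$. Suppose that (3.1) holds for some $p\in(0,1)$ and some $L,N,s$. Then $p_u\le1-p$.*

*Proof of Theorem 3.1.* By Proposition 3.3, (3.1) holds with $s=0$ for some $p>0$. Theorem 3.5 gives $p_c\le p_u<1$. Theorem 3.4 then provides $p>p_c$ satisfying (3.1), and Theorem 3.5 gives $p_u\le1-p<1-p_c$. ∎

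*Proof of Corollary 3.2.* The compact case is trivial. If $k=1$, an invariant metric identifies $G/K$ with $\mathbb R$, on which $G$ acts by translations. The projection $\pi:M\to\mathbb R$ is proper, equivariant and Lipschitz, so the growth is linear.

Let $p<1$. Consider the event that every point of the fibre $\pi^{-1}(Tj)$ has a white nucleus within distance $1$ and no black nucleus within distance $2$. For $T$ large these events, indexed by $j\in\mathbb Z$, are independent and have the same positive probability. Hence all black clusters are bounded.

If $k=d=2$, then $M$ is simply connected with constant curvature, so it is the Euclidean plane or a hyperbolic plane. These cases are treated in [BR] and [BS]. In the remaining cases, apply Proposition 3.3, Theorem 3.1 and the inequality $p_c\le p_u$. ∎

## 4. Some examples

For $\mathbb H^d$ with $d\geq 3$, Theorem 3.1 shows that the planar identity $p_u=1-p_c$ fails at every intensity. The theorem also covers every left-invariant metric on a simply connected solvable Lie group of dimension at least three, unimodular or not. It applies to $\mathbb R^2\times \mathbb S^1$, however short the circle. In all these spaces both colours percolate for $p$ in an interval around $1/2$.

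**Remark 4.1.** For $\mathbb R^d$ itself a shortcut gives $p_c\le1/d$. Colour the cells uniformly with $d$ colours. By the Hex theorem [Ga] and compactness, if $d$ closed sets cover a cube, then for some $i$ the $i$-th set connects the two faces orthogonal to the $i$-th axis. At $p=1/d$, cubes of every size are therefore crossed with probability at least $1/d$, which excludes exponential decay. This argument does not give strictness on $\mathbb R^2\times\mathbb S^1$, nor does it address uniqueness.

## 5. Void probabilities around pivotal points

Fix $\kappa\in(0,1/2)$, let $p\in[\kappa,1-\kappa]$, and write $A=A_n(o)$. Unless stated otherwise, constants depend only on $M,\lambda,\kappa$. We use the Mecke formula and the Poincaré and Harris inequalities for Poisson processes [LP, Theorems 4.4, 18.7, 20.4].

Let $\omega+x^b$ and $\omega+x^w$ denote $\omega$ with a black or a white nucleus added at $x$. We call $x\in M$ *pivotal* if $\omega+x^b\in A$ and $\omega+x^w\notin A$. We call $\beta_z$ pivotal if changing it changes $\mathbf 1_A$. Define
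$$\mu(D)=\lambda\int_D\mathbb P(x\text{ pivotal})\,dx+\sum_{z\in\mathcal Z\cap D}\mathbb P(\beta_z\text{ pivotal}).$$
Let $I$ and $J$ be the two terms on the right when $D=M$.

Given $\xi$ and $\alpha$, the event $A$ depends on finitely many colours and finitely many $\beta_z$. Their number has finite mean by (2.2): if $\mathrm{Vor}(x)$ meets $B(o,n)$, then $\rho(o,\xi)\ge\rho(o,x)-2n$. Russo's formula, dominated convergence and the Mecke formula show that $\mathbb P_{p,s}(A)$ is continuously differentiable, with
$$\partial_p\mathbb P(A)=I<\infty,\qquad \partial_s\mathbb P(A)=-J.\tag{5.1}$$

If adding a nucleus at $x$ changes $\mathbf 1_A$, then $x$ is pivotal, by monotonicity. Let $\Delta$ be a bounded Borel set. Let $\mathcal G$ be a $\sigma$-algebra containing $\alpha$ and all nuclei and variables $\beta_z$ outside $\Delta$. The Poincaré inequality, tensorized with the Bernoulli variables, gives
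$$\mathbb E\,\mathrm{Var}(\mathbf 1_A\mid\mathcal G)\le\mu(\Delta),\qquad\text{hence}\qquad \mathbb E\min\{\mathbb P(A|\mathcal G),\mathbb P(A^c|\mathcal G)\}\le2\mu(\Delta).\tag{5.2}$$

**Lemma 5.1 (Shield).** *Let $R\geq 0$ and $R_1>R+1$. Suppose that every point at distance $R_1$ from $x$ is within distance $1$ of $\xi$. Then adding or deleting nuclei in $B(x,R)$ does not change the nearest nuclei of any $y\notin B(x,R_1)$.*

*Proof.* A minimizing geodesic from $y$ to $x$ crosses the sphere of radius $R_1$. Hence some nucleus outside $B(x,R)$ is within distance $\rho(y,x)-R_1+1<\rho(y,x)-R$ of $y$. ∎

**Proposition 5.2.** *Let $R\ge L+1$, and let $\Gamma$ be the event that $\beta$ vanishes on $B(x,R)$. For every bounded Borel set $D$,*
$$\mathbb P(x\text{ pivotal},\ \Gamma,\ \xi\cap D=\emptyset)\le C_0\,e^{-\kappa\lambda|D|}\,\mu\big(B(x,5)\cup D\big).$$
*The constant $C_0$ does not depend on $R,L,N,s$.*

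*Proof.* Let $\omega'$ be $\omega$ with the nuclei in $D$ deleted. By independence, the left side equals
$$e^{-\lambda|D|}\,\mathbb P(\Gamma,\ \omega'+x^b\in A,\ \omega'+x^w\notin A).\tag{5.3}$$
Put $\Delta=B(x,5)\cup D$, and let $\mathcal G$ be generated by $\alpha$, $\beta$ and the nuclei outside $\Delta$. We work on $\Gamma\in\mathcal G$, where a nucleus added at $x$ does not affect $O$.

Let $\omega^\circ$ be $\omega$ with the white nuclei in $\Delta$ deleted. Consider the events
$$H_1=\{\omega^\circ+x^b\in A\},\qquad H_2=\{\rho(y,\eta^b)\le1\ \ \forall y\in B(x,3)\},\qquad H_3=\{\omega=\omega^\circ\}.$$
By monotonicity, $H_1$ contains $\{\omega'+x^b\in A\}$. Given $\mathcal G$, the events $H_1$ and $H_2$ are increasing functions of $\eta^b\cap\Delta$, and $H_2$ has probability at least $c$. The event $H_3$ is conditionally independent of them and has probability at least $c\,e^{-(1-\kappa)\lambda|D|}$.

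On $H_2\cap H_3$ the ball $B(x,3)$ is black, so by Lemma 5.1 adding $x^b$ does not change $F$. Thus $H_1\cap H_2\cap H_3\subset A$, and the Harris inequality gives
$$\mathbb P(A|\mathcal G)\ge c\,e^{-(1-\kappa)\lambda|D|}\,\mathbb P(\omega'+x^b\in A|\mathcal G).$$
The same argument with the colours exchanged gives
$$\mathbb P(A^c|\mathcal G)\ge c\,e^{-(1-\kappa)\lambda|D|}\,\mathbb P(\omega'+x^w\notin A|\mathcal G).$$
By (5.2), the probability in (5.3) is at most $Ce^{(1-\kappa)\lambda|D|}\mu(\Delta)$. ∎

The gain arises because a void excludes both colours, while each of the two comparisons excludes only one.

**Proposition 5.3.** *Let $E$ be an event determined by the coloured nuclei and the variables $\beta_z$ in $B(x,R)$. Then*
$$\mathbb P(x\text{ pivotal},\ E)\le C_1\,\mathbb P(E)\,\mu\big(B(x,R+L+5)\big).$$
*The constant $C_1$ depends on $R$ and $L$, but not on $N$ or $s$.*

*Proof.* Put $R_1=R+L+3$ and $\Delta=B(x,R_1+2)$. Let $\mathcal G$ be generated by $\alpha$ and by the nuclei and the $\beta_z$ outside $\Delta$. Let $\sigma$ be a fixed configuration of nuclei and $\beta_z$ in $B(x,R)$, and let $\omega^\sigma$ be $\omega$ with $\sigma$ substituted there. By independence it suffices to prove, uniformly in $\sigma$, that
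$$\mathbb P(\omega^\sigma+x^b\in A,\ \omega^\sigma+x^w\notin A)\le C_1\mu(\Delta).\tag{5.4}$$
Changes in $B(x,R)$ do not affect $O\setminus B(x,R_1)$. Under the hypothesis of Lemma 5.1, they therefore do not affect $F\setminus B(x,R_1)$.

Let $\omega^\circ$ be obtained by deleting the white nuclei in $\Delta$ and setting $\beta=0$ there. Define
$$H_1=\{(\omega^\circ)^\sigma+x^b\in A\},\qquad H_2=\{\rho(y,\eta^b)\le1\ \ \forall y\in B(x,R_1)\},\qquad H_3=\{\omega=\omega^\circ\}.$$
On $H_2\cap H_3$, the set $F(\omega)$ contains $B(x,R_1)$ and agrees with $F(\omega^\sigma+x^b)$ elsewhere. So $H_1\cap H_2\cap H_3\subset A$. As before,
$$\mathbb P(A|\mathcal G)\ge c(R_1)\,\mathbb P(\omega^\sigma+x^b\in A|\mathcal G).$$

Next let $\omega^\circ$ be obtained by deleting the black nuclei in $\Delta$, with $\beta$ unchanged. Take $H_1=\{(\omega^\circ)^\sigma+x^w\notin A\}$, and use $\eta^w$ in $H_2$. On $H_2\cap H_3$, the set $F(\omega)$ misses $B(x,R_1)$ and agrees with $F(\omega^\sigma+x^w)$ elsewhere. The Harris inequality for $\eta^w$, applied given $\beta$, yields
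$$\mathbb P(A^c|\mathcal G)\ge c(R_1)\,\mathbb P(\omega^\sigma+x^w\notin A|\mathcal G).$$
Now (5.4) follows from (5.2). ∎

## 6. Splitting a shielded cell: technical lemmas

This section is deterministic.

**Definition 6.1.** Let $\varepsilon<a$. A finite set $S$ is an *$\varepsilon$-crown* about $x$ if:

- $|\rho(x,u)-\varepsilon|\le\varepsilon^2$ for all $u\in S$;
- every point at distance $\varepsilon$ from $x$ is within $2\varepsilon^2$ of $S$;
- each $u\in S$ is a nearest point of $S$ to the midpoint of the segment from $x$ to $u$.

The second condition implies
$$\rho(y,S)\le\rho(y,x)-\varepsilon+2\varepsilon^2\qquad\text{whenever }\rho(y,x)\ge\varepsilon.\tag{6.1}$$

**Lemma 6.2.** *For small $\varepsilon$ there is $m\ge3$ such that the $m$-tuples forming an $\varepsilon$-crown about $x$ have volume $\nu>0$ in $M^m$. Neither $m$ nor $\nu$ depends on $x$.*

*Proof.* Take a maximal $\varepsilon^2$-separated subset of the sphere of radius $\varepsilon$. It satisfies the three conditions with strict inequalities. For the third, $u$ is the only point of the sphere within $\varepsilon/2$ of the midpoint. Small perturbations are therefore crowns. The last assertion follows from homogeneity. ∎

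**Lemma 6.3.** *Fix $r\ge2$ and $\delta\in(0,1)$. The following holds for all sufficiently small $\varepsilon$. Let $\xi$ be a locally finite set such that*
$$\xi\cap B(x,\delta)=\emptyset,\qquad \rho(y,\xi)\le r-1\ \text{ whenever }\rho(x,y)=r.$$
*Let $S$ be an $\varepsilon$-crown about $x$. Then, in the tessellation of $\xi\cup S\cup\{x\}$:*

1. *the cells of $S\cup\{x\}$ lie in $B(x,r)$;*
2. *$\mathrm{Vor}(x)$ meets every cell of $S$ and no cell of $\xi$;*
3. *for $u\in S$, the tip $T(u)=\mathrm{Vor}(u)\cap\bigcup_{b\in\xi}\mathrm{Vor}(b)$ has diameter less than $a/2$.*

*Proof.* Assume $\varepsilon<\delta/10$. If $\rho(y,x)\ge r$, then $\rho(y,\xi)\le\rho(y,x)-1$, which proves (1). By (6.1), $\mathrm{Vor}(x)\subset B(x,\varepsilon)$, and this ball meets no cell of $\xi$. The midpoint between $x$ and $u\in S$ lies in both cells. This proves (2).

Suppose that (3) fails along a sequence $\varepsilon_n\to0$. By homogeneity we may keep $x$ fixed. We obtain sets $\xi_n,S_n$, nuclei $u_n\in S_n$, and points $y_n,y_n'\in T(u_n)$ with $\rho(y_n,y_n')\ge a/2$. Label them so that $\rho(x,y_n)\le\rho(x,y_n')$, and choose $b_n\in\xi_n$ with $y_n\in\mathrm{Vor}(b_n)$.

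Along a subsequence, $y_n,y_n',b_n$ converge to $y,y',b$, and the direction of $u_n$ seen from $x$ converges to a unit vector $v$. We have
$$\rho(x,b)\ge\delta,\qquad \rho(y,b)=\rho(y,x)\ge\delta/2,\qquad\rho(y',b)\ge\rho(y',x).\tag{6.2}$$

We claim that the geodesic from $x$ with direction $v$ reaches $y$ and is minimizing up to $y$. Let $\gamma_n$ be a unit-speed minimizing geodesic from $u_n$ to $y_n$. Along a subsequence it converges to a minimizing geodesic $\gamma$ from $x$ to $y$. Fix $0<t<\min\{a,\delta/2\}$ and set $w_n=\gamma_n(t)$. Since $w_n\in\mathrm{Vor}(u_n)$, (6.1) gives
$$\rho(w_n,u_n)\le\rho(w_n,x)-\varepsilon_n+2\varepsilon_n^2 .$$
The distance is smooth near $(\gamma(t),x)$, so also
$$\rho(w_n,u_n)=\rho(w_n,x)-\varepsilon_n\langle v,\gamma'(0)\rangle+o(\varepsilon_n).$$
Hence $\gamma'(0)=v$, as claimed.

The same argument applies to $y'$. Since $y\ne y'$, the point $y$ is interior to a minimizing geodesic from $y'$ to $x$. By (6.2),
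$$\rho(y',b)\le\rho(y',y)+\rho(y,b)=\rho(y',x)\le\rho(y',b).$$
So the part of this geodesic from $y'$ to $y$, followed by a minimizing geodesic from $y$ to $b$, is itself minimizing and has length $\rho(y',x)$. Geodesics do not branch, hence $b=x$. This contradicts (6.2). ∎

## 7. Obstacles shift the threshold: proof of Theorem 3.4

Choose $\kappa$ with $2\kappa<p_c<1-2\kappa$. We will find $L,N,s_0,K_0,n_0$ such that
$$I\le K_0J\qquad\text{for all } p\in[\kappa,1-\kappa],\ s\le s_0,\ o\in M,\ n\ge n_0.\tag{7.1}$$

### 7.1. Choice of the parameters

For $r\ge5$ put $L=r+2$ and $R=2r+4$. We call $x\in M$ *good* if:

- (G1) $\rho(y,\xi)\le r-1$ whenever $\rho(x,y)=r$;
- (G2) $\beta$ vanishes on $B(x,R)$;
- (G3) $\xi$ has no point in $B(x,\delta)$ and at most $N-3$ points in $B(x,R)$.

If (G1) fails, then $B(y,r-2)$ contains no nucleus for some $y\in\mathcal Y\cap B(x,r+1)$. By Fubini's theorem, $\int_M\mu(B(x,t))\,dx=V(t)(I+J)$ for every $t$. Proposition 5.2 therefore gives
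$$\lambda\int_M\mathbb P(x\text{ pivotal, (G2) holds, (G1) fails})\,dx\le C\,V(r+2)V(2r)\,e^{-\kappa\lambda V(r-2)}(I+J).$$
The constant does not depend on $r,N,s$. By (2.2) we can fix an integer $r$ for which the right side is at most $(I+J)/4$. This also fixes $L$ and $R$.

Let $E_x$ be the event that (G2) or (G3) fails. Its probability tends to zero, uniformly in $x$, as $\delta\to0$, $N\to\infty$ and $s\to0$. By Proposition 5.3 we can fix $\delta,N,s_0$ such that
$$\lambda\int_M\mathbb P(x\text{ pivotal},E_x)\,dx\le(I+J)/4\qquad\text{for } s\le s_0.$$
Combining the two estimates gives
$$I\le J+2\lambda\int_M\mathbb P(x\text{ pivotal and good})\,dx.\tag{7.2}$$
Finally, fix $\varepsilon,m,\nu$ as in Lemmas 6.2 and 6.3, and put $n_0=2r+2$.

### 7.2. The local modification

**Lemma 7.1.** *Let $n\geq n_0$, let $x$ be pivotal and good, and let $S$ be an $\varepsilon$-crown about $x$ with $m$ points. There are a colouring of $S\cup\{x\}$ and a point $z\in\mathcal Z\cap B(x,r+1)$ with the following property. After these nuclei are added, $A$ holds and $z$ satisfies (O3), but $A$ fails if the open ball of radius $a$ about $z$ is removed from $F$.*

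*Proof.* Let $U$ and $W$ be the two sets joined in the definition of $A$. They are more than $2r$ apart, so we may name them so that $U$ misses $B(x,r)$.

We work in the tessellation of $\xi\cup S\cup\{x\}$ and call the cells of $S\cup\{x\}$ *new*. By (G2), the set $O$ is unaffected by the new nuclei and misses the new cells.

Let $F_0$ be the set $F$ when all new cells are white. Let $\mathcal C$ be the set of points joined to $U$ by a path in $F_0$, and put
$$\mathcal T=\{u\in S\cup\{x\}:\mathrm{Vor}(u)\cap\mathcal C\ne\emptyset\}.$$
By Lemma 6.3(2), $x\notin\mathcal T$. By pivotality and monotonicity, $\mathcal C$ misses $W$, while there is a path $\gamma$ in $F$ from $U$ to $W$ when all new cells are black.

This path meets the new cells, and its first point in them belongs to $\mathcal C$, because $F_0$ is closed. So $\mathcal T\neq\emptyset$. Let $\mathrm{Vor}(u^*)$ be a new cell containing the last point of $\gamma$ in the new cells. Put $u=u^*$ if $u^*\in\mathcal T$, and otherwise choose any $u\in\mathcal T$.

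Colour $u,x,u^*$ black and the other new nuclei white. Then $A$ holds: we can pass from $\mathcal C$ through $\mathrm{Vor}(u)$, $\mathrm{Vor}(x)$ and $\mathrm{Vor}(u^*)$, and then follow $\gamma$.

Any path in $F$ from $U$ to $W$ must meet a black new cell, and its first point in such a cell lies in $\mathcal C$. Since $u$ is the only black element of $\mathcal T$, that point lies in $T(u)$. Choose $z\in\mathcal Z$ within $a/2$ of a point of $T(u)$. By Lemma 6.3(3), the open ball of radius $a$ about $z$ contains $T(u)$, so its removal destroys $A$.

Since $m\ge3$, some point of $S$ is white, and it lies in $B(z,L)$. Also $B(z,L+1)\subset B(x,R)$, so this ball contains at most $N$ black nuclei by (G3). Thus (O3) holds. ∎

### 7.3. Conclusion

On (G2), the values of $\alpha$ in $B(x,r+2)$ do not affect $F$, before or after the modification. We can therefore make the choices in Lemma 7.1 without looking at them. With conditional probability at least $c>0$, condition (O2) then holds at $z$. In that case $\beta_z$ is pivotal in the modified configuration.

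In this configuration the ball $B(z,r+2)$ contains the $m+1$ new nuclei, and at most $N+m$ nuclei in all. Let $Y_z$ be the number of nuclei in $B(z,r+2)$. The Mecke formula for coloured $(m+1)$-tuples gives
$$c\,(\kappa\lambda)^{m+1}\nu\int_M\mathbb P(x\text{ pivotal and good})\,dx\le\sum_{z\in\mathcal Z}\mathbb E\big[Y_z^{m+1}\mathbf 1\{Y_z\le N+m,\ \beta_z\text{ pivotal}\}\big].$$
The right side is at most $(N+m)^{m+1}J$. Together with (7.2), this proves (7.1).

Put $\tau=\min\{\kappa,s_0/(2K_0)\}$. By (5.1) and (7.1), the function $t\mapsto\mathbb P_{p_c-\tau+t,\,K_0t}(A)$ is nonincreasing on $[0,2\tau]$. Hence
$$\mathbb P_{p_c+\tau,\,2K_0\tau}(A_n(o))\le\theta_n(p_c-\tau)\qquad\text{for all }o\in M,\ n\ge n_0.$$
Proposition 3.3 now gives (3.1). ∎

## 8. Uniqueness of the white cluster: proof of Theorem 3.5

Topological bounds on $p_u$ go back to [BB] and were developed for manifolds in [BDRS]. Here we work in the perforated manifold $M'=M\setminus O$, using Eilenberg's classical method of circle-valued maps.

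A path in $M$ can be *pushed* into $M'$ by rerouting it along the boundary spheres of the obstacles it meets. The new path stays within $2a$ of the old one. In particular, $M'$ is a connected manifold with boundary.

Let $\mathcal D$ be the family of components of $M'\setminus\mathcal W$. They are open in $M'$, path connected, and contained in $F$. By (3.1), almost surely
$$\text{the union of the }D\in\mathcal D\text{ meeting any given bounded set is bounded.}\tag{8.1}$$

Since $k\ge2$ in (2.1), the set $\{v\in\mathbb R^k:|v|>t\}\times\Sigma$ is path connected for every $t$. Pushing paths in such sets shows that $M'\setminus D$ has exactly one unbounded component $E_D$. It also shows that the *hulls* $H_D=M'\setminus E_D$ stay in a bounded set when $D$ does. Each hull is open in $M'$. It is also connected, because $D$ and $M'$ are connected [Ku, §46.III, Theorem 5]. Define
$$X=M'\setminus\bigcup_{D\in\mathcal D}H_D\subset\mathcal W.$$

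**Lemma 8.1.** *Almost surely, every unbounded connected subset of $M'$ meets $X$.*

*Proof.* We first check that two hulls $H_D$ and $H_{D'}$, with $D\ne D'$, are nested or disjoint. The connected set $D'$ lies either in $H_D$ or in $E_D$. If $D'\subset H_D$, then $E_D\subset E_{D'}$, so $H_{D'}\subset H_D$. The case $D\subset H_{D'}$ is symmetric. In the remaining case, $H_D$ is connected, misses $D'$ and contains $D\subset E_{D'}$. So $H_D\subset E_{D'}$.

For $y\in M'\setminus X$, let $\widehat H_y$ be the union of the hulls containing $y$. By the above, any two of these open sets are equal or disjoint. It suffices to show that each is bounded.

Recentring long minimizing segments and passing to a limit gives an isometric embedding $\ell:\mathbb R\to M$. By (3.1) and the Borel–Cantelli lemma, only finitely many of the events $A_j(\ell(j))$, $j\ge1$, occur.

Push $\ell$ into $M'$ and join $y$ to it by a path in $M'$. This gives two rays from $y$, one along each half of $\ell$. If $y\in H_D$, then $D$ meets both rays.

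Suppose that $D$ avoids a sufficiently large fixed ball. Then it contains points within $2a$ of $\ell(t)$ and of $\ell(-t')$, with $t,t'$ large. So $A_j(\ell(j))$ occurs for an integer $j$ nearest to $t$, which is impossible. Hence all such $D$ meet a fixed ball. By (8.1), their hulls have bounded union. ∎

**Lemma 8.2.** *Almost surely, $X$ is contained in a single white cluster $\mathcal X$.*

*Proof.* Let $\varphi:M'\to\mathbb S^1$ be continuous and equal to $1$ outside a bounded set. We claim that $\varphi=e^{2\pi i\psi}$ for a continuous $\psi:M'\to\mathbb R$.

Since $d\ge3$, the boundary of each obstacle is simply connected. So $\varphi$ extends to a map on $M$ equal to $1$ outside a compact set. By (2.1), every loop in $M$ is freely homotopic to a loop outside that set. The extension is therefore trivial on $\pi_1(M)$, and it lifts. This proves the claim.

Suppose that $y,y'\in X$ lie in different white clusters. The white clusters are closed and locally finite. Hence there is a continuous $g:M'\to[0,1]$ equal to $0$ on the cluster of $y$ and to $1$ on the rest of $\mathcal W\cap M'$.

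For $D\in\mathcal D$, let $\varphi_D=e^{2\pi ig}$ on $D$ and $\varphi_D=1$ elsewhere. This map is continuous, because the boundary of $D$ in $M'$ lies in $\mathcal W$. Its lift $\psi_D$ is integer valued off $D$, hence constant on $E_D$. Thus $\psi_D(y')=\psi_D(y)$.

We use an elementary fact. Let $h:[0,1]\to\mathbb R$ be continuous, and integer valued on a closed set containing $0$ and $1$. Then $h(1)-h(0)$ is the sum of the increments of $h$ over the complementary intervals, and only finitely many of these increments are nonzero.

Let $\gamma$ be a path in $M'$ from $y$ to $y'$. Along each excursion of $\gamma$ in $D$, the functions $\psi_D$ and $g$ have the same increment. Applying the fact to $\psi_D\circ\gamma$, we see that the increments of $g$ over the excursions in $D$ sum to zero. Summing over $D$ and applying the fact to $g\circ\gamma$ gives $g(y')=g(y)$, a contradiction. ∎

By Lemma 8.1, $\mathcal X$ is unbounded. Other white clusters could still reach infinity through the obstacles. We remove this possibility by a sprinkling argument in the spirit of [Sc].

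*Proof of Theorem 3.5.* Fix $p'\in[0,p)$. Condition on $\omega$, and recolour each black cell white independently with probability $1-p'/p$. The resulting colouring has parameter $p'$. The sets $O$, $X$ and $\mathcal X$ continue to refer to $\omega$.

Call an obstacle *useful* if its closure meets $\mathcal X$. The cells meeting this closure form a finite connected graph, where two cells are adjacent if they intersect. This graph contains a cell of $\mathcal X$ and at most $N$ originally black cells.

For a cell $v$ in one of these graphs, consider all paths from $v$ to $\mathcal X$ that stay within a single such graph. Let $h(v)\le N$ be the least number of originally black cells, other than $v$, on such a path. Put $h=\infty$ on all other cells.

Let $\mathcal C$ be the new white cluster of a fixed cell. Suppose that it is unbounded and disjoint from $\mathcal X$. It contains a path tending to infinity. By Lemma 8.1, each tail of this path meets $X$ once it is pushed into $M'$. So $\mathcal C$ meets infinitely many useful obstacles, and it contains infinitely many cells with $h\le N$. It contains none with $h=0$.

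Suppose that $\mathcal C$ contains infinitely many cells with $h\le j$, where $j\geq1$. From each of them, follow an optimal path to the next originally black cell. That cell has $h\le j-1$, and it lies in $\mathcal C$ or is adjacent to $\mathcal C$. Since cells are bounded and locally finite, we obtain infinitely many such cells.

A breadth-first exploration of $\mathcal C$ examines all of them. Given the past of the exploration, each newly examined originally black cell is now white with probability $1-p'/p$. So almost surely $\mathcal C$ contains infinitely many cells with $h\le j-1$. After $N$ steps we reach a contradiction.

Thus there is almost surely exactly one unbounded white cluster at each $p'<p$. Exchanging the colours gives $p_u\le1-p$. ∎

## Appendix A. Subcritical phase: proof of Proposition 3.3

### A.1. Positivity of $p_c$

We use a coarse-graining of the kind found in [BBQ], [BDRS] and [FT, Sections 13–14].

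Let $p\le1/2$. Call $y\in\mathcal Y$ *open* if $B(y,R)$ contains no white nucleus or $B(y,R+2)$ contains a black one. This has probability at most
$$q=e^{-\lambda V(R)/2}+\lambda pV(R+2).$$
If $B(y,1)$ meets $\mathcal B$, then $y$ is open. Sites at mutual distances greater than $l=2R+4$ are independent.

Join two open sites when they are within distance $l$. An unbounded black cluster produces a geodesic ray in this graph. Its vertices of even index are pairwise more than $l$ apart, and consecutive ones are at most $2l$ apart. The probability of $j$ such steps from a given site is at most $(CV(2l+1)\,q)^j$. By (2.2), this tends to zero if we take $R$ large and then $p$ small.

### A.2. Exponential decay

We follow [DRT2] and use two known results.

**(a)** ([OSSS], in the form used in [DRT2].) Let $A$ be an event of countably many independent coordinates. Suppose that an algorithm determines $A$ by querying coordinates one at a time, and stops almost surely. Then $\mathrm{Var}(\mathbf 1_A)\le\sum_j\delta_j\,\mathrm{Inf}_j$. Here $\delta_j$ is the probability that coordinate $j$ is queried, and $\mathrm{Inf}_j$ is the probability that resampling it changes $\mathbf 1_A$.

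**(b)** ([DRT1, Lemma 3.1].) Let $f_n$ be a convergent, uniformly bounded sequence of nonnegative increasing differentiable functions on a compact interval, with $f_n'\ge nf_n/\sum_{j<n}f_j$ for $n\geq 1$. Then there is $p_1$ in the interval such that $f_n(p)$ decays exponentially for $p<p_1$, and $\lim_n f_n(p)>0$ for $p>p_1$.

Let $s=0$ and $p\in[\kappa,1-\kappa]$. Write $\mathcal Y=\{y_i\}$, and partition $M$ into Borel sets $Q_i\subset B(y_i,1)$. The coordinates are the coloured nuclei in the sets $Q_i$. For $A=A_n(o)$, (5.2) gives $\mathrm{Inf}_j\le2\mu(Q_j)$. Since $\beta$ plays no role here, only the integral term of $\mu$ is needed. Hence $\sum_j\mathrm{Inf}_j\le2\theta_n'$.

To *inspect* $i$, query all $Q_j$ meeting $B(y_i,t)$ for $t=2,3,\dots$, until $B(y_i,t-2)$ contains a black nucleus. This determines $\mathcal B\cap B(y_i,1)$.

For $1\le l\le n$, let $S_l$ be the sphere of radius $l$ about $o$. Algorithm $l$ first inspects all $i$ for which $B(y_i,1)$ meets $S_l$. It then repeatedly inspects those $i$ for which $B(y_i,1)$ contains a point joined to $S_l$ by a black path inside the inspected part of $B(o,n)$. It stops almost surely and determines $A$.

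Suppose that $Q_j$ is queried while $i$ is inspected. Then two events occur:

- the increasing event $E_{i,l}$ that $B(y_i,1)$ meets $S_l$ or is joined to it by a black path;
- the decreasing event that $B(y_i,\rho(y_i,y_j)-4)$ contains no black nucleus.

By homogeneity and the bound $\theta_0\ge\kappa$,
$$\sum_{l=1}^n\mathbb P(E_{i,l})\le3+2\sum_{l<n}\theta_l\le C\sum_{l<n}\theta_l.$$
The Harris inequality and (2.2) then bound the query probabilities:
$$\sum_{l=1}^n\delta_j^{(l)}\le\sum_ie^{-\lambda\kappa V(\rho(y_i,y_j)-4)}\sum_{l=1}^n\mathbb P(E_{i,l})\le C\sum_{l<n}\theta_l .$$
Also $1-\theta_n\ge\mathbb P(\mathcal B\cap B(o,1)=\emptyset)\ge c$. Summing (a) over the $n$ algorithms gives
$$\theta_n'\ge c\,\frac{n\,\theta_n}{\sum_{l<n}\theta_l}.$$

Apply (b) to $f_n=\theta_n/c$. For $p<p_c$ we have $\theta_n(p)\to0$, so $p_1\ge\min\{p_c,1-\kappa\}$. Since $\kappa$ is arbitrary, the proposition follows. ∎

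## References

[AG] M. Aizenman, G. Grimmett; *Strict monotonicity for critical points in percolation and ferromagnetic models.* J. Stat. Phys. **63**, 817–835 (1991).

[BB] E. Babson, I. Benjamini; *Cut sets and normed cohomology with applications to percolation.* Proc. Amer. Math. Soc. **127**, 589–597 (1999).

[BBQ] P. Balister, B. Bollobás, A. Quas; *Percolation in Voronoi tilings.* Random Structures Algorithms **26**, 310–318 (2005).

[BS] I. Benjamini, O. Schramm; *Percolation in the hyperbolic plane.* J. Amer. Math. Soc. **14**, 487–507 (2001).

[BR] B. Bollobás, O. Riordan; *The critical probability for random Voronoi percolation in the plane is 1/2.* Probab. Theory Relat. Fields **136**, 417–468 (2006).

[BDRS] T. Bühler, B. Dembin, R. R. Radhakrishnan, F. Severo; *High-intensity Voronoi percolation on manifolds.* arXiv:2503.21737.

[CR] M. Campanino, L. Russo; *An upper bound on the critical percolation probability for the three-dimensional cubic lattice.* Ann. Probab. **13**, 478–491 (1985).

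[DGKRW] M. D'Achille, J. Grebík, A. Khezeli, K. Recke, A. Wilkens; *Vanishing uniqueness thresholds in Voronoi percolation on products.* arXiv:2511.23317.

[DRT1] H. Duminil-Copin, A. Raoufi, V. Tassion; *Sharp phase transition for random-cluster and Potts models via decision trees.* Ann. of Math. **189**, 75–99 (2019).

[DRT2] H. Duminil-Copin, A. Raoufi, V. Tassion; *Exponential decay of connection probabilities for subcritical Voronoi percolation in $\mathbb R^d$.* Probab. Theory Relat. Fields **173**, 479–490 (2019).

[DRRV] H. Duminil-Copin, A. Rivera, P.-F. Rodriguez, H. Vanneuville; *Existence of an unbounded nodal hypersurface for smooth Gaussian fields in dimension $d\ge3$.* Ann. Probab. **51** (2023).

[FT] A. Faggionato, C. Tagliaferri; *Moment bounds and exclusion processes on random Delaunay triangulations with conductances.* arXiv:2603.22562.

[Ga] D. Gale; *The game of Hex and the Brouwer fixed-point theorem.* Amer. Math. Monthly **86**, 818–827 (1979).

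[GR] J. Grebík, K. Recke; *Poisson–Voronoi percolation in higher rank.* arXiv:2504.02435.

[Ho] G. Hochschild; *The Structure of Lie Groups.* Holden-Day, 1965.

[IM] M. Irlbeck, T. Müller; *Non-vanishing uniqueness threshold for hyperbolic Poisson–Voronoi percolation in dimension at least three.* arXiv:2607.17764.

[Ku] K. Kuratowski; *Topology, Vol. II.* Academic Press, 1968.

[LP] G. Last, M. Penrose; *Lectures on the Poisson Process.* Cambridge University Press, 2018.

[LL] X. Li, Y. Liu; *Sharpness of phase transition for Voronoi percolation in hyperbolic space.* arXiv:2111.07276.

[OSSS] R. O'Donnell, M. Saks, O. Schramm, R. Servedio; *Every decision tree has an influential variable.* Proc. 46th IEEE FOCS, 31–39 (2005).

[Ro] A. Rousselle; *Quenched invariance principle for random walks on Delaunay triangulations.* Electron. J. Probab. **20**, 1–32 (2015).

[Sc] R. H. Schonmann; *Stability of infinite clusters in supercritical percolation.* Probab. Theory Relat. Fields **113**, 287–300 (1999).

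[Zu] S. A. Zuyev; *Estimates for distributions of the Voronoi polygon's geometric characteristics.* Random Structures Algorithms **3**, 149–162 (1992).
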